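\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prm}{\mathrm{P}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\vel}{\overline{\mathrm{v}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The possible speeds of biased random walk]{The possible speeds of biased random walk among ergodic conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study biased random walk on $\Z^d$ among stationary, ergodic and uniformly elliptic conductances. The walk is always ballistic, and it has a deterministic speed if the conductances are independent. We determine what remains of this law of large numbers without independence.

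For $d\geq 3$ and every bias without vanishing coordinates, we show that any probability measure with compact support in an explicit open box is the law of the speed in some mixing environment. For $d\geq 2$, any ergodic environment can be changed on an arbitrarily small density of edges so that, for all nonzero biases at once, the walk has no speed and no asymptotic direction. This behaviour is generic. For $d=2$, a speed that exists is deterministic. In particular, the steady state need not exist, which answers the lattice version of a question of Mathieu and Piatnitski.
\end{abstract}
\maketitle

\section{Introduction}

Biased random walk among random conductances describes a particle that is pulled through a disordered material by a constant force. The model goes back to Barma and Dhar \cite{BD}, and the central quantity is the linear speed of the particle. Much is known about it when the medium is built from independent pieces. Shen \cite{Shen} proved the law of large numbers for i.i.d.\ uniformly elliptic conductances, and Fribergh and Hammond \cite{FH} found the sharp transition to zero speed on percolation clusters. The Einstein relation was proved by Gantert, Mathieu and Piatnitski \cite{GMP} for diffusions with finite range of dependence, and by Gantert, Guo and Nagel \cite{GGN} on the lattice. Gantert, Meiners and M\"uller \cite{GMM} showed, in a percolation model on the ladder, that the speed is continuous in the bias and differentiable below half the critical bias.

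All these results rest on regeneration times, and hence on independence. This is in sharp contrast with the unbiased walk, whose invariance principle needs only ergodicity of the environment \cite{DFGW}. It is natural to ask whether independence is needed in the biased case too. The biased walk is still reversible, and uniform ellipticity alone makes it ballistic. In dimension one the law of large numbers does hold in every ergodic environment \cite{Alili}. In higher dimensions, Mathieu and Piatnitski \cite[Section 1]{MP} point out, in the setting of diffusions, that it is not known whether the environment seen from the particle has a steady state under ergodicity alone. They prove a Lipschitz bound for the response to the force in every ergodic medium, on condition that the relevant limits exist.

In this paper we settle the existence problem on the lattice. The main result, Theorem \ref{Thm:any law}, says that in dimension $d\geq3$ the speed can be a random vector with an \emph{arbitrary} law, compactly supported in an explicit open box. The environment is a factor of an i.i.d.\ field, and the ratio of the largest to the smallest conductance may be as close to one as we like. For comparison, in an i.i.d.\ environment the speed takes at most two values, even without reversibility \cite{SZ,Zerner}. Theorem \ref{Thm:no speed} shows that for $d\geq 2$ the speed does not exist in a generic ergodic environment, whatever the nonzero bias. Theorem \ref{Thm:plane} shows that the restriction $d\geq3$ in the main result is necessary.

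Several counterexamples are known for walks whose local drifts may be chosen freely, and we owe ideas to them. Zerner and Merkl \cite{ZM}, Bramson, Zeitouni and Zerner \cite{BZZ} and Heil \cite{Heil} refute the directional zero-one law in dependent environments by guiding the walk along two disjoint families of trees. The trees in \cite{BZZ} and \cite{Heil} are thickened so that a uniformly elliptic walk can follow them. Long channels of small density were used to destroy the asymptotic direction by Chaika and Krishnan \cite{CK} for coalescing paths and by Bakhtin and Li \cite{BL} for flows. Blondel, Hil\'ario and Teixeira \cite[Section 9]{BHT} break the law of large numbers in a dynamic environment in a similar way. The proof of Theorem \ref{Thm:plane} is a planar counting argument of the kind used in \cite{CK}. Bou-Rabee \cite{BR} recently found a related difference between $d=2$ and $d\geq3$ for stationary harmonic functions of the unbiased walk.

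Three ingredients are needed beyond this. First, the local drift of the biased walk can be prescribed at will inside an open box, so that reversibility is no obstacle. Second, a single Lyapunov function captures the walk almost surely in a forest whose trees may have a continuum of velocities. Third, a degree argument produces the prescribed law exactly.

We treat only the lattice model, and the main result does not cover biases with a vanishing coordinate. Questions on the shape of the speed in independent media, such as the unimodality problem mentioned in \cite{GMM}, are not addressed here.

\section{Preliminaries and main results}\label{sec:main}

We first fix the model and then state the three theorems.

\subsection{The environment.}
Let $E$ be the set of nearest-neighbor edges of $\Z^d$, and let $e_1,\dots,e_d$ be the unit vectors. We write $|\cdot|$ for the Euclidean norm, $B(x,r)$ for balls, and $\Lambda_R=[-R,R]^d\cap\Z^d$. Throughout, $\kappa\in(0,1)$ is fixed and arbitrary. An \emph{environment} is an element $\omega$ of $\Omega=[\kappa,1]^E$. The words stationary, ergodic and mixing refer to the action of $\Z^d$ on $\Omega$ by translations.

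\subsection{Random walk among the conductances.}
Fix a bias $\ell\in\R^d\setminus\{0\}$ and put $Z=2\sum_{i}\cosh\ell_i$. As in \cite{GMM}, we work with the lazy walk. Under $P^x_{\omega,\ell}$, the process $(X_n)_{n\geq0}$ is the Markov chain started at $x$ with
\begin{equation}\label{eq:kernel}
p_{\omega,\ell}(y,y+e)=Z^{-1}\,\omega(y,y+e)\,e^{\ell\cdot e},\qquad |e|=1,
\end{equation}
which stays put with the remaining probability. We omit the superscript if $x=0$. For a law $\Prm$ on $\Omega$, the annealed measure is $\Prob_\ell=\Prm\times P_{\omega,\ell}$. The \emph{speed} is the limit of $X_n/n$, if it exists.

The \emph{local drift} is $D_\omega(y)=\sum_{|e|=1}p_{\omega,\ell}(y,y+e)\,e$. By the Azuma--Hoeffding inequality,
\begin{equation}\label{eq:drift average}
P_{\omega,\ell}\Big(\Big|\frac{X_n}{n}-\frac1n\sum_{j<n}D_\omega(X_j)\Big|>\delta\Big)\leq 2d\,e^{-\delta^2n/(8d)}.
\end{equation}
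Following \cite{MP}, a \emph{steady state} is a probability measure $\nu$ on $\Omega$ such that the time average of every continuous local function $f$ of the environment seen from the walk converges a.s.\ to $\int f\,d\nu$. By \eqref{eq:drift average}, a steady state can exist only if the speed exists and is deterministic.

\subsection{The law of the speed.}
Put $b_i=2Z^{-1}\sinh\ell_i$. If all edges in direction $i$ have conductance $c_i$, then the speed is $(c_1b_1,\dots,c_db_d)$. Let
\[
\V=\big\{(c_1b_1,\dots,c_db_d):\ c_1,\dots,c_d\in(\kappa,1)\big\}.
\]
This is an open box when no coordinate of $\ell$ vanishes. Our main result is the following.

\begin{theorem}\label{Thm:any law}
Let $d\geq3$ and $\ell_i\neq0$ for all $i$. Let $\nu$ be any probability measure with compact support in $\V$. Then there is a law $\Prm$ on $\Omega$, which is a factor of an i.i.d.\ field and hence stationary and mixing, such that
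\[
\frac{X_n}{n}\to\xi\quad\Prob_\ell\text{-a.s.},
\]
where $\xi$ has law $\nu$ under $\Prob_\ell$.
\end{theorem}

Nothing of this kind happens in the plane.

\begin{theorem}\label{Thm:plane}
Let $d=2$, let $\ell\neq0$, and let $\Prm$ be stationary and ergodic. Every measurable set of trajectories that is invariant under the time shift and under translations has $\Prob_\ell$-probability $0$ or $1$. In particular, the set of limit points of $X_n/n$ is deterministic.
\end{theorem}

\subsection{Non-existence of the speed.}
Let $\A$ be the countable set of periodic environments with values in $\{\kappa,1\}$. In $A\in\A$ the walk has a deterministic speed $\vel_A(\ell)\neq0$, see Section \ref{sec:periodic}. Call an environment $\omega$ \emph{erratic} if, for every $\ell\neq0$ and every $A\in\A$, the vector $\vel_A(\ell)/|\vel_A(\ell)|$ is $P_{\omega,\ell}$-a.s.\ a limit point of $X_n/|X_n|$.

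\begin{theorem}\label{Thm:no speed}
Let $d\geq2$.
\begin{itemize}
\item[(a)] If $\omega$ is erratic and $\ell\neq0$, then $P_{\omega,\ell}$-a.s.\ neither $X_n/n$ nor $X_n/|X_n|$ converges.
\item[(b)] Let $\omega$ be stationary and ergodic, and let $\varepsilon>0$. On an enlarged probability space there is a stationary and ergodic $\omega'$ which is a.s.\ erratic and differs from $\omega$ at each given edge with probability at most $\varepsilon$. If $\omega$ is mixing, then so is $\omega'$.
\item[(c)] Among the stationary laws on $\{\kappa,1\}^E$, with the weak topology, those which are ergodic and a.s.\ erratic contain a dense $G_\delta$ set.
\end{itemize}
\end{theorem}

\begin{remark}
Deleting the holding steps turns \eqref{eq:kernel} into the walk with jump probabilities proportional to $\omega(y,y+e)e^{\ell\cdot e}$. This does not affect the limit points of $X_n/|X_n|$, and the walk remains ballistic. Hence Theorem \ref{Thm:no speed} holds for that walk as well. In the environment of Theorem \ref{Thm:any law}, it has the random asymptotic direction $\xi/|\xi|$.
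\end{remark}

\subsection{Outline of the proofs.}
Section \ref{sec:background} contains facts that hold in every environment. Among them is Lemma \ref{Lem:prescribe}, by which every field $F:\Z^d\to\V$ is a local drift. Theorem \ref{Thm:any law} is then proved in Section \ref{sec:any law} in four steps.
\begin{enumerate}
\item We build a forest from Poisson points whose labels have a given law $\mu$ on $\V$. The segments of each tree become longer and longer, and their velocities converge to a limit that depends only on the tree.
\item We place a rising ridge over each segment. The upper envelope $V$ of the ridges defines a drift field that pushes the walk along the dominant segment and up the ridge.
\item We show that $V(X_n)$ grows like a power of $n$. As $d\geq 3$, high ridges of different trees eventually miss each other, so the walk settles in one tree.
\item The resulting law $\Phi(\mu)$ of the speed need not equal $\mu$. However, $\Phi$ is continuous and does not enlarge supports, and therefore it is onto.
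\end{enumerate}
Theorems \ref{Thm:no speed} and \ref{Thm:plane} are proved in Sections \ref{sec:no speed} and \ref{sec:plane}. Two estimates for the forest are deferred to Section \ref{sec:forest}.

\section{Background on the biased walk}\label{sec:background}

\subsection{Ballisticity.}
The following is well known, compare \cite{Shen}. We include the short proof.

\begin{lemma}\label{Lem:ballistic}
For $\ell\neq0$ there is $c>0$ such that $\liminf_n\ell\cdot X_n/n\geq c$ holds $P^x_{\omega,\ell}$-a.s.\ for all $\omega\in\Omega$ and $x\in\Z^d$.
\end{lemma}

\begin{proof}
The chain is reversible with respect to $\pi(x)=e^{2\ell\cdot x}$. Let $T$ be its transition operator on $L^2(\pi)$, and choose $i$ with $\ell_i\neq0$. For $f\in L^2(\pi)$ and $g(x)=e^{\ell\cdot x}f(x)$,
\[
\langle f,(I-T)f\rangle_\pi\geq\frac\kappa Z\sum_x\big(e^{\ell_i/2}g(x)-e^{-\ell_i/2}g(x+e_i)\big)^2\geq\frac{4\kappa}{Z}\sinh^2(\ell_i/2)\,\|f\|_\pi^2 .
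\]
Since $T$ has a nonnegative kernel, it follows that $\|T\|\leq r$ for some $r=r(\ell,\kappa)<1$. Thus $P_{\omega,\ell}(X_n=y)\leq e^{\ell\cdot y}r^n$ and $P_{\omega,\ell}(\ell\cdot X_n\leq cn)\leq(2n+1)^d(e^cr)^n$. This is summable for small $c$. Other starting points are handled by translation.
\end{proof}

\subsection{Prescribing the local drift.}

\begin{lemma}\label{Lem:prescribe}
Let $\ell_i>0$ for all $i$, and let $F:\Z^d\to\V$ be arbitrary. Then
\begin{equation}\label{eq:prescribe}
\omega(x,x+e_i)=(1-e^{-2\ell_i})\sum_{j\geq0}e^{-2\ell_ij}\,\frac{F_i(x-je_i)}{b_i}
\end{equation}
defines an environment $\omega\in\Omega$ with $D_\omega=F$.
\end{lemma}

\begin{proof}
The right-hand side is an average of numbers in $(\kappa,1)$. The $i$th coordinate of $D_\omega(x)$ equals
\[
\frac{e^{\ell_i}}{Z}\big(\omega(x,x+e_i)-e^{-2\ell_i}\omega(x-e_i,x)\big)=\frac{e^{\ell_i}(1-e^{-2\ell_i})}{Zb_i}F_i(x)=F_i(x).\qedhere
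\]
\end{proof}

\subsection{Periodic environments.}\label{sec:periodic}
Let $A\in\A$. Modulo the period lattice, the walk is an irreducible finite Markov chain. Let $\vel_A=\vel_A(\ell)$ be the mean of $D_A$ under its invariant law. Solving the Poisson equation gives a periodic $\chi:\Z^d\to\R^d$ such that $X_j-j\vel_A+\chi(X_j)$ is a martingale with bounded increments. Hence $\vel_A$ is the speed, and $\vel_A\neq0$ by Lemma \ref{Lem:ballistic}. Moreover, if $m\in\Z^d$ and $m\cdot\vel_A<0$, then Lemma \ref{Lem:martingale} gives $c,C>0$ with
\begin{equation}\label{eq:uphill}
P^x_{A,\ell}\Big(\sup_{j\geq0}\,m\cdot(X_j-x)\geq t\Big)\leq Ce^{-ct}\qquad\text{for all }x\in\Z^d,\ t\geq0 .
\end{equation}

\begin{lemma}\label{Lem:two directions}
For $d\geq2$ and $\ell\neq0$ there are $A,A'\in\A$ such that $\vel_A(\ell)$ and $\vel_{A'}(\ell)$ are not parallel.
\end{lemma}

\begin{proof}
Let $A\equiv1$, so that $\vel_A=(b_1,\dots,b_d)$. If $\ell$ has two nonzero coordinates, let $A'$ equal $\kappa$ on the edges in one of these two directions and $1$ elsewhere.

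Otherwise we may assume $\ell=\lambda e_1$ with $\lambda\neq0$. Let $A'$ equal $\kappa$ on the edges $\{x,x+e_1\}$ and $\{x,x+e_2\}$ with $x_1+x_2$ even, and $1$ elsewhere. The parity of the sum of the first two coordinates of the walk is a two-state chain. It leaves the even and the odd state with probabilities
\[
Z^{-1}(\kappa e^\lambda+e^{-\lambda}+1+\kappa)\quad\text{and}\quad Z^{-1}(e^\lambda+\kappa e^{-\lambda}+1+\kappa).
\]
These differ, so its invariant law is not uniform. The second coordinate of $D_{A'}$ is $-(1-\kappa)/Z$ in the even state and $(1-\kappa)/Z$ in the odd state. Hence $\vel_{A'}\cdot e_2\neq0=\vel_A\cdot e_2$.
\end{proof}

\section{Proof of Theorem \ref{Thm:any law}}\label{sec:any law}

By reflection we may assume that all $\ell_i$ are positive. Every $v\in\V$ then satisfies $|v|\leq1$ and $v_1\geq\kappa b_1$. Let $K=\supp\nu$, and fix $\eta\in(0,1)$ such that the closed $2\eta$-neighborhood of $K$ lies in $\V$. We construct an environment for each probability measure $\mu$ on $K$. In this section and in Section \ref{sec:forest}, constants $C$ depend only on $d,\ell,\kappa,K,\eta$, and never on $\mu$.

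\subsection{The forest.}
For $k\geq k_0$, put
\[
L_k=16^k,\quad w_k=L_k^{3/4},\quad h_k=L_k^{1/2},\quad\varepsilon_k=k^{-2},\quad q_k=k^{4d+2}L_k^{-d}.
\]
Here $k_0$ is a large integer that does not depend on $\mu$. In particular, we require $\varepsilon_{k_0}\leq\eta$. Let $\Pi_k$, $k\geq k_0$, be independent Poisson processes on $\R^d\times K\times[0,1)^d\times[0,1]$ with intensities $q_k\,dz\,\mu(dv)\,d\zeta\,du$. A point $s=(z,v,\zeta,u)$ of $\Pi_k$ is a \emph{station} of \emph{level} $k$ with \emph{position} $z$ and \emph{label} $v$.

\begin{definition}
The \emph{cell} of a station $s=(z,v,\zeta,u)$ of level $k$ is the half-open cube of the grid $\varepsilon_k(\zeta+\Z^d)$ that contains $v$. Its \emph{target} is the ball $B(z+L_kv,\varepsilon_kL_k)$. Consider the stations of level $k+1$ with position in the target and label in the cell. If there are any, the one closest to $z+L_kv$ is the \emph{successor} $s'$ of $s$. The station $s$ is \emph{alive} if its chain of successors is infinite.
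\end{definition}

If $s$ has a successor at position $z'$, we define its \emph{segment} $I(s)=[z,z']$ and its \emph{velocity} $a(s)=(z'-z)/L_k$. Then $|a(s)-v|\leq\varepsilon_k$, so $a(s)\in\V$. The labels of $s$ and $s'$ differ by at most $\sqrt d\,\varepsilon_k$. Hence, if $s$ is alive, the labels along its chain converge to some $\xi(s)$, and
\begin{equation}\label{eq:xi}
\xi(s)\in\supp\mu,\qquad\xi(s')=\xi(s),\qquad|a(s)-\xi(s)|\leq C/k .
\end{equation}

The next two lemmas are proved in Section \ref{sec:forest}.

\begin{lemma}\label{Lem:survival}
Let $s=(z,v,\zeta,u)$ be a random station of level $k$ which is independent of $(\Pi_j)_{j>k}$ and such that $(v,\zeta)$ has law $\mu\otimes d\zeta$. For every $j\geq k$, the probability that the chain of $s$ ends at level $j$ is at most $Cj^{-2}$.
\end{lemma}

Call the level $k$ \emph{regular} if the following two conditions hold.
\begin{itemize}
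\item[(R1)] No segment of level $k$ meets $B(0,L_k^{0.98})$.
\item[(R2)] Let $s$ be a station of level $k$ with position in $B(0,L_k^{1.05})$, and let $\tilde s$ be a station of level $j\geq k$. If both have successors and $\dist(I(s),I(\tilde s))\leq5w_j$, then $\{s,s'\}\cap\{\tilde s,\tilde s'\}\neq\varnothing$.
\end{itemize}

\begin{lemma}\label{Lem:regular}
The probability that level $k$ is not regular is at most $Ck^CL_k^{-1/25}$.
\end{lemma}

\subsection{The landscape and the drift.}
For a small constant $\alpha\in(0,1)$, to be fixed in Lemma \ref{Lem:one step}, put
\[
\psi(\tau)=\alpha^{-1}\log(1+e^{-\alpha\tau}),\qquad\rho_k(y)=\sqrt{w_k^2+|y|^2}-w_k .
\]
Let $s=(z,v,\zeta,u)$ be alive, of level $k$ and with velocity $a$. Each $x\in\R^d$ has a unique representation
\begin{equation}\label{eq:coordinates}
x=z+\tau a+y\qquad\text{with }\tau\in\R\text{ and }y\in\{0\}\times\R^{d-1}.
\end{equation}
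The \emph{ridge} of $s$ is the function
\[
\varphi_s(x)=\begin{cases}u+h_k(1+\tau/L_k)-\psi(\tau)-\rho_k(y)&\text{if }\tau\leq L_k,\\-\infty&\text{if }\tau>L_k.\end{cases}
\]
We have $\psi(\tau)\geq\max(-\tau,0)$, $\rho_k(y)\geq\max(|y|-w_k,0)$ and $|a|\leq1$. Therefore
\begin{equation}\label{eq:ridge bounds}
\varphi_s(x)\leq3h_k\qquad\text{and}\qquad\varphi_s(x)\leq2w_k-\dist(x,I(s)).
\end{equation}
Define $V(x)=\sup\{\varphi_s(x):s\text{ alive}\}$ for $x\in\Z^d$.

\begin{lemma}\label{Lem:V}
Almost surely, for each $x\in\Z^d$, the supremum $V(x)$ is finite and is attained at a unique station $s(x)$. Further, the probability of $\{V(0)<-m\}$ tends to $0$ as $m\to\infty$, uniformly in $\mu$.
\end{lemma}

\begin{proof}
By stationarity it suffices to consider $x=0$. By Lemma \ref{Lem:survival}, with probability at least $1-C/k$ the ball $B(2L_ke_1,L_k)$ contains stations of level $k$, and the one closest to its center is alive. For this station, $x=0$ has $\tau<0$, and $\varphi_s(0)\geq-CL_k-\alpha^{-1}$. This gives the last assertion and shows that $V(0)>-\infty$ a.s.

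By Lemma \ref{Lem:regular}, almost surely all large levels are regular. On a regular level $k$, \eqref{eq:ridge bounds} gives $\varphi_s(0)\leq2w_k-L_k^{0.98}$, which tends to $-\infty$. On each fixed level, \eqref{eq:ridge bounds} shows that only finitely many ridges exceed a given value at $0$. So the supremum is attained. Ties have probability zero, because the marks $u$ are independent, continuously distributed, and play no role in the forest.
\end{proof}

For $x\in\Z^d$, let $k$, $a$, $\tau$ and $y$ refer to the station $s(x)$, and set
\begin{equation}\label{eq:F}
F(x)=a-\eta\nabla\rho_k(y),\qquad g(x)=L_k^{-1/2}+|\psi'(\tau)|+\eta|\nabla\rho_k(y)|^2 .
\end{equation}
Since $|\nabla\rho_k|\leq1$, we have $F(x)\in\V$. Let $\omega$ be the environment with local drift $F$ given by \eqref{eq:prescribe}. It is a translation-equivariant function of the Poisson processes, whose restrictions to the unit cubes of $\R^d$ are i.i.d. Thus $\omega$ is a factor of an i.i.d.\ field. We write $\Prob^\mu$ for the joint law of the Poisson processes and the walk.

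The next lemma says that $V$ increases on average at every site, including the sites where the dominant ridge changes.

\begin{lemma}\label{Lem:one step}
If $\alpha$ is small enough and $k_0$ is large enough, then for every $x\in\Z^d$ the gradient $G(x)=\nabla\varphi_{s(x)}(x)$ exists and satisfies
\[
G(x)\cdot F(x)=g(x),\qquad|G(x)|^2\leq Cg(x),
\]
and
\[
V(x+e)\geq V(x)+G(x)\cdot e-\tfrac12g(x)\qquad\text{for all }e\in\Z^d\text{ with }|e|\leq1 .
\]
\end{lemma}

\begin{proof}
Let $s=s(x)$ have level $k$, and let $z'$ be the position of $s'$. We first claim that $x_1\leq z_1'-1$, so that $\varphi_s$ is finite and smooth between $x$ and each of its neighbors.

As $\varphi_s(x)>-\infty$, we have $x_1\leq z_1'$. Suppose that $x_1>z_1'-1$. Then the coordinates $(\tau',y')$ of $x$ relative to the alive station $s'$ satisfy $-C\leq\tau'\leq0$ and $|y'-y|\leq C$. We have $h_{k+1}=4h_k$ and $\rho_{k+1}\leq\rho_k$, and $\rho_k$ is $1$-Lipschitz. So, if $k_0$ is large in terms of $\alpha$,
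\[
\varphi_{s'}(x)\geq4h_k-C-\alpha^{-1}-\rho_k(y)>1+2h_k-\rho_k(y)\geq\varphi_s(x).
\]
This contradicts $s=s(x)$ and proves the claim.

A displacement $\Delta$ changes $\tau$ by $\Delta_1/a_1$ and $y$ by $\Delta-a\Delta_1/a_1$. With $H=L_k^{-1/2}+|\psi'(\tau)|\leq2$, this gives
\[
G(x)\cdot\Delta=H\,\frac{\Delta_1}{a_1}-\nabla\rho_k(y)\cdot\Big(\Delta-a\,\frac{\Delta_1}{a_1}\Big).
\]
Taking $\Delta=F(x)$, which has first coordinate $a_1$, we get $G(x)\cdot F(x)=g(x)$. Also $|G(x)|\leq C(H+|\nabla\rho_k(y)|)\leq C\sqrt{g(x)}$.

Finally, the Hessian of $\rho_k$ has norm at most $1/w_k$, and
\[
0\leq\psi''(\tau+r)\leq\alpha|\psi'(\tau+r)|\leq\alpha e^{|r|}|\psi'(\tau)|\qquad\text{for all }r\in\R.
\]
By Taylor's formula,
\[
V(x+e)\geq\varphi_s(x+e)\geq V(x)+G(x)\cdot e-C\big(\alpha|\psi'(\tau)|+L_k^{-3/4}\big),
\]
with $C$ independent of $\alpha$ and $k_0$. The error term is at most $H/2\leq g(x)/2$ for small $\alpha$ and large $k_0$.
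\end{proof}

\subsection{The walk settles in one tree.}

\begin{proposition}\label{Prop:limit}
Under $\Prob^\mu$, the sequence $X_n/n$ converges a.s.\ to a random vector $\xi\in\supp\mu$. Moreover, for every $\delta>0$,
\begin{equation}\label{eq:uniform}
\lim_{n\to\infty}\,\sup_\mu\,\Prob^\mu\big(|X_n/n-\xi|>\delta\big)=0 .
\end{equation}
\end{proposition}

\begin{proof}
Put
\[
S_n=\sum_{j<n}g(X_j),\qquad M_n=\sum_{j<n}G(X_j)\cdot\big(X_{j+1}-X_j-F(X_j)\big).
\]
Given the Poisson processes, $(M_n)$ is a martingale, since $F$ is the local drift. By Lemma \ref{Lem:one step}, we have $|M_{n+1}-M_n|^2\leq Cg(X_n)$ and $V(X_n)\geq V(0)+M_n+S_n/2$.

Let $\mathcal E_m$ be the event that all levels $k\geq m$ are regular, that $V(0)\geq-m$, and that $M_n\geq-m-S_n/4$ for all $n$. By Lemmas \ref{Lem:regular}, \ref{Lem:V} and \ref{Lem:martingale},
\begin{equation}\label{eq:Em}
\inf_\mu\Prob^\mu(\mathcal E_m)\to1\qquad\text{as }m\to\infty .
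\end{equation}
We argue on $\mathcal E_m$, where
\begin{equation}\label{eq:V lower}
V(X_n)\geq S_n/4-2m\qquad\text{for all }n.
\end{equation}
Below, ``$n$ large'' means that $n$ exceeds a deterministic number that depends on $m$ but not on $\mu$. Let $k(n)$ be the level of $s(X_n)$.

\smallskip\noindent\emph{Step 1: the level at time $n$.}
If $j\leq n$ and $k(j)\geq m$, then \eqref{eq:V lower}, \eqref{eq:ridge bounds} and (R1) give
\[
-2m\leq V(X_j)\leq2w_{k(j)}-L_{k(j)}^{0.98}+n .
\]
Hence, for $n$ large, $L_{k(j)}\leq n^{1.04}$ for all $j\leq n$. By \eqref{eq:F}, this implies $g(X_j)\geq n^{-0.52}$ for $j\leq n$, so that $S_n\geq n^{0.48}$. We insert this in \eqref{eq:V lower} and use $V(X_n)\leq3h_{k(n)}$. For $n$ large we obtain
\begin{equation}\label{eq:levels}
V(X_n)>0,\qquad L_{k(n)}\geq n^{0.96}/C,\qquad S_n\leq Cn^{0.52}.
\end{equation}

\smallskip\noindent\emph{Step 2: the tree does not change.}
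Let $n$ be large. Denote the stations $s(X_n)$ and $s(X_{n+1})$ by $s$ and $\tilde s$, in such an order that their levels satisfy $k\leq j$. Since $V$ is positive at $X_n$ and at $X_{n+1}$, the bound \eqref{eq:ridge bounds} yields
\[
\dist(I(s),I(\tilde s))\leq2w_k+2w_j+1\leq5w_j .
\]
It also shows that the position of $s$ has norm at most $n+1+2w_k+L_k$. By \eqref{eq:levels} and $1/0.96<1.05$, this is at most $L_k^{1.05}$, and $k\geq m$. So (R2) applies, and \eqref{eq:xi} gives $\xi(s)=\xi(\tilde s)$. Thus $\xi(s(X_n))$ takes one value $\xi\in\supp\mu$ for all large $n$.

\smallskip\noindent\emph{Step 3: the average drift.}
By \eqref{eq:xi} and \eqref{eq:levels}, we have $|a(s(X_n))-\xi|\leq C/\log n$ for $n$ large. By \eqref{eq:F}, the Cauchy--Schwarz inequality and \eqref{eq:levels},
\[
\sum_{j<n}\big|F(X_j)-a(s(X_j))\big|\leq\sum_{j<n}\sqrt{g(X_j)}\leq\sqrt{nS_n}\leq Cn^{0.76}.
\]
Hence $|n^{-1}\sum_{j<n}F(X_j)-\xi|\leq C/\log n$ on $\mathcal E_m$ for $n$ large. Both assertions now follow from \eqref{eq:drift average} and \eqref{eq:Em}.
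\end{proof}

\subsection{Matching the prescribed law.}
Let $\Phi(\mu)$ be the law of $\xi$ under $\Prob^\mu$.

\begin{proposition}\label{Prop:continuity}
The map $\Phi$ is continuous with respect to weak convergence of probability measures on $K$.
\end{proposition}

\begin{proof}
Let $\mu_r\to\mu_\infty$ weakly. By \eqref{eq:uniform}, it suffices to show that the law of $X_n$ converges for each fixed $n$. This law depends continuously on finitely many conductances. In view of \eqref{eq:prescribe}, it is therefore enough to find a jointly stationary coupling in which the drifts satisfy $F^r(0)\to F^\infty(0)$ in probability.

We use the same positions and the same marks $\zeta,u$ for all $r\in\N\cup\{\infty\}$. To each station we attach independently a sequence of labels $v^r$ with laws $\mu_r$ such that $v^r\to v^\infty$ a.s. This is possible by Skorokhod's representation theorem.

For $r=\infty$, almost surely no label lies on the boundary of a cell, because the marks $\zeta$ are uniform. Also, no position lies on the boundary of a target, and no two positions are equally far from the center of a target. Hence each station has, for all large $r$, the same successor as for $r=\infty$, or no successor in both cases. For each $N$, the same stability then holds for its chain up to level $N$.

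Consider the stations of a given level in a given bounded set. By Lemma \ref{Lem:survival}, the expected number of them whose chain reaches level $N$ but is finite is $O(1/N)$, uniformly in $r$. So, with probability tending to one as $r\to\infty$, the same stations among them are alive for $r$ and for $\infty$.

Next, Lemmas \ref{Lem:regular} and \ref{Lem:V} and the bound \eqref{eq:ridge bounds} show that the level and the position of $s(0)$ are tight, uniformly in $r$. Up to an arbitrarily small probability, we therefore have to compare only finitely many ridges. Their values at $0$ converge, since almost surely no position has first coordinate $0$. For $r=\infty$ the maximizer is unique. It follows that $s(0)$ is the same station for $r$ and for $\infty$ with probability tending to one. By \eqref{eq:F}, $F^r(0)\to F^\infty(0)$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:any law}]
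The map $\Phi$ is continuous by Proposition \ref{Prop:continuity}, and $\supp\Phi(\mu)\subseteq\supp\mu$ by Proposition \ref{Prop:limit}. By Lemma \ref{Lem:onto} there is $\mu$ with $\Phi(\mu)=\nu$. The environment built from this $\mu$ has all the required properties.
\end{proof}

\section{Proof of Theorem \ref{Thm:no speed}}\label{sec:no speed}

Part (a) follows from Lemmas \ref{Lem:ballistic} and \ref{Lem:two directions}: there are two distinct limit directions, and a limit of $X_n/n$ would have to be nonzero. For (b) and (c) we use thin slabs of a periodic medium as barriers. The scales in this section are unrelated to those of Section \ref{sec:any law}.

\subsection{Barriers.}
Let $(A_k)_{k\geq1}$ list each element of $\A$ infinitely often. Let $L_k\geq k^2$ be a rapidly increasing sequence of integers, specified below, and put $w_k=\lceil\sqrt{L_k}\rceil$ and $R_k=kL_k$.

\begin{definition}
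An environment $\omega$ is \emph{$k$-screened} if for each $m\in\Z^d$ with $0<|m|\leq k$ there is an integer $t\in[1,L_k]$ such that $\omega$ agrees with a translate of $A_k$ on all edges incident to the slab
\[
\{x\in\Lambda_{R_k}:\ t\leq m\cdot x\leq t+w_k\}.
\]
\end{definition}

\begin{lemma}\label{Lem:screened}
Suppose that for each $A\in\A$ the set $\mathcal K_A$ of those $k$ for which $A_k=A$ and $\omega$ is $k$-screened is infinite. Then $\omega$ is erratic.
\end{lemma}

\begin{proof}
Fix $\ell\neq0$, $A\in\A$, and $m\in\Z^d$ with $m\cdot\vel_A<0$. Let $k\in\mathcal K_A$ be large. Up to time $R_k$ the walk stays in $\Lambda_{R_k}$. If $m\cdot X_{R_k}>t+w_k$, it must have crossed the slab belonging to $m$. Then there are times $i<j\leq R_k$ such that $X_i,\dots,X_{j-1}$ lie in the slab and $m\cdot(X_j-X_i)\geq w_k-|m|$. By the Markov property at time $i$ and \eqref{eq:uphill}, this has probability at most $CR_ke^{-cw_k}$, which is summable in $k$. Hence, almost surely,
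\[
\limsup_{k\to\infty,\ k\in\mathcal K_A}\frac{m\cdot X_{R_k}}{R_k}\leq\lim_{k\to\infty}\frac{L_k+w_k}{R_k}=0 .
\]
By Lemma \ref{Lem:ballistic}, $|X_{R_k}|$ is of order $R_k$. So every limit point $\theta$ of $X_{R_k}/|X_{R_k}|$ along $\mathcal K_A$ satisfies $m\cdot\theta\leq0$ for all $m\in\Z^d$ with $m\cdot\vel_A<0$. By scaling and continuity, this extends to all $m\in\R^d$ with $m\cdot\vel_A\leq0$. It follows that $\theta=\vel_A/|\vel_A|$.
\end{proof}

\subsection{Inserting the barriers.}

\begin{proof}[Proof of Theorem \ref{Thm:no speed}(b)]
Let $U_{k,z}$, $k\geq1$, $z\in\Z^d$, be i.i.d.\ uniform variables, independent of $\omega$. Put $N_k=2k^2R_k$, and let $z_k(x)$ be the point of $x+\Lambda_{N_k}$ at which $U_{k,\cdot}$ is minimal. Say that the edge $\{x,x+e_i\}$ is \emph{$k$-marked} if
\[
m\cdot(x-z_k(x))\in L_k\Z+[-k,w_k+k]\qquad\text{for some }m\in\Z^d\text{ with }0<|m|\leq k .
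\]
The vector $x-z_k(x)$ is uniform on $\Lambda_{N_k}$. Along a coordinate line on which $m\cdot x$ is not constant, it takes distinct integer values in a range of length at most $2kN_k$. Counting these values shows that an edge is $k$-marked with probability at most
\[
r_k=C(d)\,k^{d+1}(w_k+k)/L_k .
\]
We choose $L_k$ inductively so large that $r_k\,|\Lambda_{R_{k-1}+1}|\leq2^{-k}$, where $R_0=0$.

Fix $k_1$ with $\sum_{k\geq k_1}2^{-k}\leq\varepsilon$. Almost surely each edge is $k$-marked for only finitely many $k$. If $e=\{x,x+e_i\}$ is $k$-marked for some $k\geq k_1$, take the largest such $k$ and put $\omega'(e)=A_k(e-z_k(x))$. Otherwise put $\omega'(e)=\omega(e)$. Then $\omega'(e)\neq\omega(e)$ has probability at most $\varepsilon$. As a factor of the product of $\omega$ with an i.i.d.\ field, $\omega'$ is stationary and ergodic, and it is mixing if $\omega$ is.

The map $z_k$ is constant on $\Lambda_{R_k+1}$ whenever the minimum of $U_{k,\cdot}$ over $\Lambda_{N_k+R_k+1}$ is attained in $\Lambda_{N_k-R_k-1}$. This fails with probability $O(k^{-2})$. The probability that an edge $\{x,x+e_i\}$ with $x\in\Lambda_{R_k+1}$ is $j$-marked for some $j>k$ is at most $d\,2^{-k}$. If $k\geq k_1$ and neither of these exceptions occurs, then $\omega'$ is $k$-screened, with $t\equiv m\cdot z_k(0)$ modulo $L_k$. By the Borel--Cantelli lemma, $\omega'$ is a.s.\ $k$-screened for all large $k$. Lemma \ref{Lem:screened} completes the proof.
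\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:no speed}(c)]
Keep the sequence $(L_k)$ from above. For $A\in\A$ and $j\in\N$, let $\mathcal O_{A,j}$ be the set of stationary laws on $\{\kappa,1\}^E$ under which, with probability greater than $1-1/j$, the environment is $k$-screened for some $k\geq j$ with $A_k=A$. Being $k$-screened is a cylinder event, so $\mathcal O_{A,j}$ is open. It is also dense: the construction in (b) applies to any stationary law, and the law of $\omega'$ converges to that of $\omega$ as $k_1\to\infty$.

Under any law in $\bigcap_{A,j}\mathcal O_{A,j}$, the hypothesis of Lemma \ref{Lem:screened} holds a.s. It is classical that the ergodic laws form a dense $G_\delta$ set as well. Now apply Baire's theorem.
\end{proof}

\section{Proof of Theorem \ref{Thm:plane}}\label{sec:plane}

Let $H$ be an invariant set of trajectories, and suppose that $0<\Prob_\ell(H)<1$. Put $h(x)=P^x_{\omega,\ell}(H)$ and
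\[
U_+=\{x:h(x)>2/3\},\qquad U_-=\{x:h(x)<1/3\}.
\]
The function $h$ is harmonic for the walk and depends on $\omega$ in a translation-equivariant way. By L\'evy's zero-one law, $h(X_n)$ tends a.s.\ to $1$ on $H$ and to $0$ off $H$. By uniform ellipticity, the values of $h$ at neighboring sites differ by at most a constant factor, and the same is true of $1-h$. Hence $\dist(X_n,\Z^2\setminus U_+)\to\infty$ a.s.\ on $H$, and likewise for $U_-$ off $H$. By Lemma \ref{Lem:ballistic}, there is a deterministic primitive vector $m\in\Z^2$, with direction close to that of $\ell$, such that $m\cdot X_n\to\infty$ a.s.

For $\sigma\in\{+,-\}$, call an infinite nearest-neighbor path $(\gamma_j)$ in $U_\sigma$ a \emph{$\sigma$-path} if
\[
m\cdot\gamma_j\to\infty\qquad\text{and}\qquad\dist(\gamma_j,\Z^2\setminus U_\sigma)\to\infty .
\]
We regard paths as polygonal curves. Paths of opposite signs are disjoint. Paths of either sign exist with positive probability, and hence almost surely by ergodicity.

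For $t\in\Z$, let $\Gamma_t$ be the line $\{y\in\R^2:m\cdot y=t+\frac12\}$. The event that some $\sigma$-path meets $\Gamma_t$ increases with $t$. Its probability does not depend on $t$, because $m$ is primitive. So this probability is one. Call the last point of a $\sigma$-path on $\Gamma_0$ a \emph{$\sigma$-exit}. We can then choose a half-open interval $J\subset\Gamma_0$, whose length $|J|$ is an integer multiple of $|m|$, that contains exits of both signs with probability at least $1/2$.

Fix $R>4|J|+2$. Choose first $t$ and then $M$ so large that the following event, which we express by saying that $J$ is \emph{good}, has probability at least $1/4$. For each $\sigma$, some $\sigma$-path leaves $\Gamma_0$ for the last time in $J$, stays from then on within distance $M$ of $J$ until it first hits $\Gamma_t$, and hits $\Gamma_t$ at a point at distance at least $R$ from $\Z^2\setminus U_\sigma$.

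Consider $N$ consecutive translates of $J$ along $\Gamma_0$. They are translates by lattice vectors, so the expected number of good ones is at least $N/4$. Thus there is an environment in which at least $N/4$ of them are good. Pick one curve from each good interval, with alternating signs. These curves cross the strip between $\Gamma_0$ and $\Gamma_t$, and consecutive ones are disjoint. By planarity, their endpoints on $\Gamma_t$ appear in the same order as their starting points. Consecutive endpoints are at least $R-2$ apart, and all endpoints lie in an interval of length $N|J|+2M$. Therefore
\[
(N/4-1)(R-2)\leq N|J|+2M .
\]
Letting $N\to\infty$ gives $R-2\leq4|J|$, a contradiction.

For the last assertion of the theorem, apply the zero-one law to the events that $X_n/n$ has a limit point in a given ball with rational center and radius.\qed

\section{Estimates for the forest}\label{sec:forest}

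We return to the notation of Section \ref{sec:any law}. The expected number of stations of level $j+1$ in the target of a station of level $j$ is
\[
n_j=q_{j+1}\,|B(0,\varepsilon_jL_j)|,\qquad\text{and}\qquad C^{-1}j^{2d+2}\leq n_j\leq Cj^{2d+2}.
\]

\subsection{Survival.}

\begin{proof}[Proof of Lemma \ref{Lem:survival}]
Let $(v_j,\zeta_j)$ be the label and the grid shift of the member of level $j$ of the chain. We claim that, on the event that this member exists, the subprobability law of $(v_j,\zeta_j)$ is at most $\mu\otimes d\zeta$. This holds for $j=k$.

Given the chain up to level $j$, with last cell $Q$, the number of possible successors is Poisson with mean $n_j\mu(Q)$. The successor is selected among them by position alone. So, if it exists, its label has law $\mu(\cdot\mid Q)$, and its grid shift is uniform and independent of the label. For a fixed grid, $\sum_Q\mu(Q)\mu(\cdot\mid Q)=\mu$. The claim follows by induction.

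At most $Cj^{2d}$ cubes of a grid of mesh $\varepsilon_j$ meet $K$, and $xe^{-n_jx}\leq1/n_j$ for $x\geq0$. Hence the probability that the chain ends at level $j$ is at most
\[
\int\sum_Q\mu(Q)\,e^{-n_j\mu(Q)}\,d\zeta\leq\frac{Cj^{2d}}{n_j}\leq Cj^{-2}.\qedhere
\]
\end{proof}

\subsection{Separation.}

\begin{proof}[Proof of Lemma \ref{Lem:regular}]
Call a pair of stations a \emph{link} of level $j$ if the first has level $j$ and the second has level $j+1$ and lies in the target of the first. A link determines a line segment of length at most $2L_j$, and each $I(s)$ arises in this way. We count links with the multivariate Mecke equation \cite[Theorem 4.4]{LP}. In these counts, the initial position of a link of level $j$ is integrated against $q_j\,dz$. The displacement between its two positions is integrated against a measure of total mass $n_j$ that does not depend on $z$.

For a given displacement, the initial positions for which a link of level $k$ meets $B(0,L_k^{0.98})$ have volume at most $CL_k\cdot L_k^{0.98(d-1)}$. So (R1) fails with probability at most
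\[
Cq_kn_kL_k^{1+0.98(d-1)}\leq Ck^CL_k^{-1/25}.
\]

If (R2) fails, there are two links made of four \emph{distinct} stations with the following properties. The first has level $k$ and starts in $B(0,L_k^{1.05})$, the second has some level $j\geq k$, and their distance is at most $5w_j$. Fix the first link and the displacement of the second. Then the initial position of the second lies within distance $5w_j$ of a, possibly degenerate, parallelogram of diameter at most $4L_j$. This set has volume at most $CL_j^2w_j^{d-2}$. The expected number of such pairs of links is therefore at most
\[
C\sum_{j\geq k}q_kn_kL_k^{1.05d}\cdot q_jn_jL_j^2w_j^{d-2}\leq C\sum_{j\geq k}j^CL_k^{d/20}L_j^{-(d-2)/4}\leq Ck^CL_k^{-1/10}.
\]
The last step uses $(d-2)/4-d/20\geq1/10$. This is the place where $d\geq3$ is essential.
\end{proof}

\begin{appendix}
\section{Auxiliary results}

We record two standard facts in the form in which they were used.

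\begin{lemma}\label{Lem:martingale}
Let $(M_n)$ be a martingale with $M_0=0$ and $|M_{n+1}-M_n|^2\leq C_0\,g_n$, where $(g_n)$ is adapted. Put $S_n=\sum_{j<n}g_j$. Then, for all $m\geq0$, the probability that $M_n<-m-S_n/4$ for some $n$ is at most $e^{-m/(2C_0)}$.
\end{lemma}

\begin{proof}
Let $\theta=1/(2C_0)$. By Hoeffding's lemma, the conditional expectation of $e^{-\theta(M_{n+1}-M_n)}$ is at most $e^{\theta^2C_0g_n/2}=e^{\theta g_n/4}$. So $e^{-\theta(M_n+S_n/4)}$ is a nonnegative supermartingale, and the maximal inequality applies.
\end{proof}

\begin{lemma}\label{Lem:onto}
Let $K\subset\R^d$ be compact. Let $\Phi$ be a weakly continuous map of the set of probability measures on $K$ into itself, with $\supp\Phi(\mu)\subseteq\supp\mu$ for all $\mu$. Then $\Phi$ is onto.
\end{lemma}

\begin{proof}
The probability measures on a finite set $T\subseteq K$ form a simplex, and $\Phi$ maps each of its faces into itself. The straight-line homotopy from $\Phi$ to the identity therefore keeps the boundary in the boundary. So $\Phi$ has Brouwer degree one at every interior point, and its image contains the interior of the simplex. Thus the image of $\Phi$ contains every finitely supported measure. These measures are dense, and the image is compact.
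\end{proof}
\end{appendix}

\end{document}
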